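\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_{\ge0}}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\Large Exact Conditions for Uniform Semiglobal Practical Asymptotic Stability of Non-autonomous Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaillet and Lor\'{\i}a proved that a cascade of two uniformly semiglobally practically asymptotically stable (USPAS) systems is USPAS if its solutions are bounded and the driven subsystem has Lyapunov functions of a special kind. Such functions need not exist, even for affine time-invariant systems. We remove the Lyapunov hypothesis, and we weaken the boundedness hypothesis to one that is necessary and sufficient when the subsystems are tuned one after the other. The driven subsystem need only satisfy an Osgood condition uniformly in time, and the result fails for every non-Osgood modulus of continuity. Without this regularity, we determine exactly which driven subsystems obey the cascade theorem. We also determine exactly which driving subsystems make a boundedness hypothesis unnecessary. The last result is applied to a PID-controlled manipulator with disturbed DC motors.
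\end{abstract}

\section{Introduction}

A cascade structure is useful in control design because it lets one study a system one block at a time. For global properties the underlying principle is classical: under suitable regularity, two uniformly globally asymptotically stable (UGAS) systems form a UGAS cascade exactly when the solutions of the cascade are uniformly globally bounded. See \cite{SS,Son89} for autonomous systems, \cite{PL} for time-varying ones, and \cite{MLP} for an extension to compact invariant sets.

Many controllers achieve less. They steer a ball of radius $\Delta$ to a ball of radius $\delta$, with gains that depend on $\delta$ and $\Delta$. The cascade theorem for this property, called USPAS, is due to Chaillet and Lor\'{\i}a \cite[Theorem 1]{CL}. It asks for more than the principle above suggests. The driven subsystem must have Lyapunov functions with bounded gradients, whose upper and lower bounds are suitably related as $\delta\to0$. The bound on the solutions must hold from the initial time on, and must survive as the gains are refined. In \cite{CL06} the same authors obtained such Lyapunov functions from a converse theorem, for systems whose $\KL$ estimate does not depend on $\delta$. In discrete time, Ne\v{s}i\'c and Lor\'{\i}a \cite{NL} gave a necessary and sufficient condition, with $\KL$ estimates, bounds and continuity of solutions all uniform in the parameter. None of these results covers general USPAS systems, whose transients may deteriorate without limit as the precision improves.

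This paper treats the general case, through three theorems.
\begin{itemize}
\item Theorem \ref{th1} shows that successive tuning of two USPAS subsystems makes their cascade USPAS if and only if it makes the solutions bounded, in a sense that allows arbitrary peaking. A variant that needs no regularity uniform in time strictly contains \cite[Theorem 1]{CL}.
\item Theorem \ref{th2} shows that the property of the driven subsystem used in this variant is necessary as well as sufficient.
\item Theorem \ref{th3} gives a condition on the driving subsystem that is necessary and sufficient for dispensing with the boundedness hypothesis.
\end{itemize}
One might hope for the unqualified statement that a cascade of USPAS systems is USPAS if and only if its solutions are bounded. Our examples show why each of our qualifications is needed.

Several tools are borrowed. Robustness to small persistent disturbances is Malkin's total stability, see \cite{Hahn}. Disturbances with small integrals over unit intervals, and the loss of robustness when Lipschitz constants are not uniform in time, were studied by Strauss and Yorke \cite{SY}; generalized Lipschitz conditions appear in \cite{Oku}. Comparing perturbed and nominal solutions on successive time windows is a standard device, used for cascades in \cite{Son89,NL}. The role of peaking in semiglobal stabilization was identified by Sussmann and Kokotovi\'c \cite{SK}.

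Section \ref{sec:def} contains the definitions and two criteria for robustness. The theorems and counterexamples are in Section \ref{sec:main}, and the application is in Section \ref{sec:app}. Section \ref{sec:proofs} contains the proofs and Section \ref{sec:concl} concludes.

\section{Definitions and preliminary results}\label{sec:def}

\noindent{\bf Notation.} We write $|\cdot|$ for the Euclidean norm, $\B_r$ for the closed ball of radius $r$ about the origin, and $\mathcal H(a,b):=\{z: a\le|z|\le b\}$. The classes $\mathcal K_\infty$ and $\KL$ are the usual ones. All right-hand sides are measurable in $t$ and, for each value of the parameter, bounded and Lipschitz in the state on each compact subset of $\Rp\times\R^n$. No further uniformity is assumed unless stated. Parameter sets are arbitrary nonempty sets. An \emph{arc} is an absolutely continuous function on a compact interval $[t_0,t_1]\subset\Rp$.

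\subsection{Semiglobal practical asymptotic stability}

Consider the system
\begin{equation}\label{sys}
\dot z=f(t,z,\theta),\qquad z\in\R^n,\quad\theta\in\Theta,
\end{equation}
and the estimate
\begin{equation}\label{KL}
|z(t)|\le\delta+\beta(|z(t_0)|,t-t_0),\qquad t\ge t_0 .
\end{equation}
We use the definition of \cite{CL}, in its $\KL$ form.

\begin{defin}[USPAS]
Let $0\le\delta<\Delta$. The set $\cD(\delta,\Delta)$ consists of those $\theta\in\Theta$ for which there is $\beta\in\KL$ such that every solution of \eqref{sys} with $t_0\ge0$ and $|z(t_0)|\le\Delta$ exists for all $t\ge t_0$ and satisfies \eqref{KL}. The system is \emph{USPAS} if $\cD(\delta,\Delta)\ne\emptyset$ for all $\Delta>\delta>0$.
\end{defin}

The function $\beta$ may depend on $\theta$, $\delta$ and $\Delta$. We call \eqref{sys} \emph{equibounded} if for each $\Delta$ there is $R$ such that all solutions starting in $\B_\Delta$ stay in $\B_R$, whatever $t_0$ and $\theta$.

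\subsection{Stability margins}

The next definition separates stability from boundedness, by considering only arcs that stay in a given ball. The \emph{defect} of an arc $z$ is $d(t):=\dot z(t)-f(t,z(t),\theta)$. The arc is an \emph{$\ep$-solution} if $|d|\le\ep$ almost everywhere.

\begin{defin}[Conditional USPAS, margins]\label{def:margin}
Let $0\le\delta<R$.
\begin{itemize}
\item $\theta\in\cC(\delta,R)$ if \eqref{KL} holds, with a single $\beta\in\KL$, along all solution arcs contained in $\B_R$.
\item $\theta\in\cM(\delta,R)$ if for every $\delta'\in(\delta,R)$ there are $\ep>0$ and $\beta\in\KL$ such that \eqref{KL}, with $\delta'$ in place of $\delta$, holds along all $\ep$-solutions contained in $\B_R$.
\end{itemize}
The system is \emph{conditionally USPAS} if $\cC(\delta,R)\neq\emptyset$ for all $R>\delta>0$. It \emph{has stability margins} if $\cM(\delta,R)\ne\emptyset$ for all $R>\delta>0$.
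\end{defin}

The sets $\cD$, $\cC$ and $\cM$ grow with their first argument and shrink with their second, and $\cD(\delta,R)\subset\cC(\delta,R)$.

We give two criteria for margins. For the first, we say that $f(\cdot,\cdot,\theta)$ satisfies the \emph{Osgood condition} if for each $K>0$ there is a continuous nondecreasing $\omega:\Rp\to\Rp$, positive on $(0,\infty)$, with $\int_0^1ds/\omega(s)=\infty$ and
\begin{equation}\label{osg}
(z-y)^\top\big(f(t,z,\theta)-f(t,y,\theta)\big)\le|z-y|\,\omega(|z-y|)\qquad\forall t\ge0,\ \forall y,z\in\B_K .
\end{equation}
The function $\omega$ may depend on $\theta$. The condition holds if $f$ is locally Lipschitz uniformly in $t$. In particular, it is automatic for time-invariant and time-periodic systems.

\begin{prop}[Margins from regularity]\label{p1}
Let $f(\cdot,\cdot,\theta)$ satisfy the Osgood condition, let $\theta\in\cD(\delta,\Delta)$ with function $\beta$, and let $\delta'\in(\delta,\Delta)$. There is $\ep>0$ with the following property. If an arc $z$ starts in $\B_\Delta$ and its defect satisfies $\int_I|d|\le\ep$ on every subinterval $I$ of length at most $1$, then
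\[
|z(t)|\le\delta'+\beta(|z(t_0)|,t-t_0)
\]
on its whole domain. In particular, $\theta\in\cM(\delta,\Delta)$.
\end{prop}

The second criterion isolates what the Lyapunov argument of \cite{CL} provides.

\begin{prop}[Margins from a Lyapunov function]\label{p2}
Let $0<a<R$. Suppose that there are a $C^1$ function $V$, functions $\underline\alpha,\overline\alpha,\alpha\in\mathcal K_\infty$ and a constant $c>0$ such that, on $\Rp\times\mathcal H(a,R)$,
\begin{equation}\label{lyap}
\underline\alpha(|z|-a)\le V\le\overline\alpha(|z|),\qquad
\frac{\partial V}{\partial t}+\frac{\partial V}{\partial z}f(t,z,\theta)\le-\alpha(|z|),\qquad
\Big|\frac{\partial V}{\partial z}\Big|\le c .
\end{equation}
If $\delta:=a+\underline\alpha^{-1}\circ\overline\alpha(a)<R$, then $\theta\in\cM(\delta,R)$, and solutions starting in $\B_a$ stay in $\B_\delta$.
\end{prop}

\section{Stability of cascades}\label{sec:main}

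We study the cascade
\begin{subequations}\label{casc}
\begin{align}
\dot x_1&=f_1(t,x_1,\theta_1)+h(t,x,\theta),\\
\dot x_2&=f_2(t,x_2,\theta_2),\label{driver}
\end{align}
\end{subequations}
where $x=(x_1,x_2)\in\R^{n_1}\times\R^{n_2}$ and $\theta=(\theta_1,\theta_2)\in\Theta_1\times\Theta_2$. The setting of \cite{CL} is $h=g(t,x,\theta)x_2$. We call $\dot x_1=f_1(t,x_1,\theta_1)$ the \emph{driven} subsystem and \eqref{driver} the \emph{driving} subsystem. Their parameter sets carry the subscripts $1$ and $2$, as in $\cD_1$, $\cM_1$, $\cD_2$. Sets without a subscript refer to \eqref{casc}.

\begin{defin}[$\cU$-set]
We write $\theta\in\cU(\Delta,R)$ if there are $M,T\ge0$ such that every solution of \eqref{casc} with $t_0\ge0$ and $|x(t_0)|\le\Delta$ satisfies
\begin{equation}\label{U}
|x(t)|\le M\quad\text{for }t\ge t_0,\qquad\qquad|x_1(t)|\le R\quad\text{for }t\ge t_0+T .
\end{equation}
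\end{defin}

Only the ultimate bound $R$ is prescribed. The size $M$ and the duration $T$ of the transient may depend on $\theta$ in any way.

\subsection{Main result}

\begin{thm}\label{th1}
Let Assumptions \ref{a1}--\ref{a3}, stated next, hold.
\begin{enumerate}
\item[(i)] Let $0\le\delta_1<\delta<R$ and $\theta_1\in\cD_1(\delta_1,R)$. There is $\delta_2\in(0,\delta)$ such that, for all $\Delta>\delta$ and all $\theta_2\in\cD_2(\delta_2,\Delta)$,
\begin{equation}\label{iff}
\theta\in\cD(\delta,\Delta)\quad\Longleftrightarrow\quad\theta\in\cU(\Delta,R).
\end{equation}
If \eqref{casc} is time-invariant, both sides hold if and only if each solution starting in $\B_\Delta$ is forward complete and satisfies $\liminf_{t\to\infty}|x_1(t)|<R$.

\item[(ii)] The following statements are equivalent, and they imply that \eqref{casc} is USPAS.
\begin{enumerate}
\item[(B)] For all $\Delta>\delta_1>0$ there are $R\ge\Delta$ and $\theta_1\in\cD_1(\delta_1,R)$ such that, for every $\delta_2\in(0,\Delta)$, some $\theta_2\in\cD_2(\delta_2,\Delta)$ gives $\theta\in\cU(\Delta,R)$.
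\item[(S)] For all $\Delta>\delta>0$ there is $\theta_1\in\cD_1(\delta,\Delta)$ such that, for every $\delta_2\in(0,\Delta)$, some $\theta_2\in\cD_2(\delta_2,\Delta)$ gives $\theta\in\cD(\delta,\Delta)$.
\end{enumerate}

\item[(iii)] If $\cD_1$ is replaced by $\cM_1$ throughout, then \eqref{iff} and (ii) hold without Assumption \ref{a2}.
\end{enumerate}
\end{thm}

\begin{ass}[Driving subsystem]\label{a1}
The driving subsystem is USPAS.
\end{ass}

\begin{ass}[Driven subsystem]\label{a2}
The driven subsystem is USPAS, and $f_1(\cdot,\cdot,\theta_1)$ satisfies the Osgood condition for each $\theta_1$.
\end{ass}

\begin{ass}[Interconnection]\label{a3}
For all $\theta_1\in\Theta_1$ and $K,\ep>0$ there is $\rho>0$ such that $|h(t,x,\theta)|\le\ep$ whenever $t\ge0$, $|x_1|\le K$, $|x_2|\le\rho$ and $\theta_2\in\Theta_2$.
\end{ass}

Statement (S) says that the cascade is made USPAS by successive tuning: $\theta_1$ is chosen to stabilize the driven subsystem, and then $\theta_2$ is chosen to stabilize the driving one as precisely as desired. Statement (B) says that the same procedure yields bounded solutions. Under Assumptions \ref{a1} and \ref{a2}, every equibounded cascade satisfies (B). The recurrence condition in (i) is of the kind used in \cite{Son03} for converging inputs.

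\begin{rmk}[Comparison with \cite{CL}]\label{r1}
Theorem 1 of \cite{CL} follows from (iii). It assumes Assumption \ref{a1} and a bound $|g|\le G(|x|)$ with $G$ nondecreasing, which implies Assumption \ref{a3}. Its Lyapunov hypothesis provides, for all $0<a<R$, a parameter $\theta_1^\star(a,R)$ and functions satisfying \eqref{lyap}, with
\begin{equation}\label{add}
\lim_{a\to0}\underline\alpha_{a,R}^{-1}\circ\overline\alpha_{a,R}(a)=0 .
\end{equation}
By Proposition \ref{p2}, $\theta_1^\star(a,R)\in\cM_1(\delta_1,R)$ for any given $\delta_1\in(0,R)$ once $a$ is small. Its boundedness hypothesis provides $\theta_2\in\cD_2(\delta_2,\Delta_2)$ for which solutions starting in a ball $\B_\gamma$ stay in $\B_R$, where $\gamma\to\infty$ as $R,\Delta_2\to\infty$. Fixing $R,\Delta_2\ge\Delta$ so that $\gamma\ge\Delta$ gives (B), with $M=R$ and $T=0$.

Here the divergence of $\gamma$ is read as uniform in $a$ and $\delta_2$. The proof in \cite{CL} uses it in this way, and Example \ref{e3} shows that the statement is false otherwise.
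\end{rmk}

\begin{rmk}[Convergence to the origin]
If $\theta_1\in\cD_1(0,R)$ and $\theta_2\in\cD_2(0,\Delta)$, then \eqref{iff} holds for all small $\delta>0$. Hence the origin is uniformly asymptotically stable on $\B_\Delta$ if and only if $\theta\in\cU(\Delta,R)$. The exponentially decaying Lyapunov function required for this case in \cite{CL} is not needed under Assumption \ref{a2}.
\end{rmk}

\subsection{The exact hypothesis on the driven subsystem}

Assumption \ref{a1} is necessary for USPAS of the cascade, as one sees by taking $x_1(t_0)=0$. The next theorem identifies what is necessary for the driven subsystem. It does not assume the Osgood condition.

\begin{thm}\label{th2}
For a given driven subsystem, the following are equivalent.
\begin{enumerate}
\item[(a)] It has stability margins.
\item[(b)] Every cascade built on it that satisfies Assumptions \ref{a1} and \ref{a3} is conditionally USPAS.
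\item[(c)] The cascade
\begin{equation}\label{test}
\dot x_1=f_1(t,x_1,\theta_1)+g(t,x_1,\theta_1)x_2,\qquad\dot x_2=-x_2,\qquad x_2\in\R,
\end{equation}
is conditionally USPAS whenever $|g|\le1$ and $g$ vanishes for $x_1$ outside a fixed ball.
\end{enumerate}
If the driven subsystem is equibounded, they are also equivalent to the following.
\begin{enumerate}
\item[(d)] Every equibounded cascade built on it that satisfies Assumptions \ref{a1} and \ref{a3} is USPAS.
\end{enumerate}
\end{thm}

\subsection{Cascades that need no boundedness hypothesis}

Boundedness is usually the hardest hypothesis to check, since it concerns the coupled system. Fix a locally Lipschitz function $\varphi:\R^{n_2}\to\Rp$ with $\varphi(0)=0$. Consider interconnections such that
\begin{equation}\label{growth}
|h(t,x,\theta)|\le G_{\theta_1}(|x_1|)\,\varphi(x_2)
\end{equation}
for some nondecreasing functions $G_{\theta_1}:\Rp\to\Rp$, whose growth is unrestricted. Every interconnection allowed in \cite{CL} has this form for some $\varphi$, because $G(|x|)\le(1+G(2|x_1|))(1+G(2|x_2|))$.

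\begin{thm}\label{th3}
For a given driving subsystem, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $\Delta>\delta_2>0$ and $\mu>0$ there is $\theta_2\in\cD_2(\delta_2,\Delta)$ such that all solutions of \eqref{driver} starting in $\B_\Delta$ satisfy
\begin{equation}\label{nopeak}
\int_t^{t+1}\varphi(x_2(s))\,ds\le\mu\qquad\forall t\ge t_0 .
\end{equation}
\item[(b)] The cascade \eqref{casc} is USPAS for every driven subsystem satisfying Assumption \ref{a2} and every $h$ satisfying \eqref{growth}.
\end{enumerate}
When they hold, each of these cascades satisfies (S).
\end{thm}

Condition (a) limits the area under the peaks of $\varphi(x_2)$. It does not limit their height.

\subsection{Examples and counterexamples}

The first example shows that the improvement on \cite{CL} is strict. It also shows that no converse theorem can supply the Lyapunov hypothesis of \cite{CL} for all USPAS systems.

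\begin{example}[No Lyapunov functions satisfy \eqref{add}]\label{e1}
Let $x_1=(z_1,z_2)$ and
\[
\dot z_1=-z_1+\theta_1z_2+1/\theta_1,\qquad\dot z_2=-z_2,\qquad\theta_1\ge1 .
\]
Direct integration gives $|x_1(t)|\le1/\theta_1+2\theta_1e^{-(t-t_0)/2}|x_1(t_0)|$, so Assumption \ref{a2} holds. Suppose that \eqref{lyap} holds on $\mathcal H(a,1)$. This set cannot contain the equilibrium $(1/\theta_1,0)$, so $\theta_1a>1$. The solution from $(0,a)$ then has $z_1(t_0+1)\ge\theta_1a/e>1/e$. By Proposition \ref{p2}, $a+\underline\alpha^{-1}\circ\overline\alpha(a)>1/e$. Thus \eqref{add} fails for every choice of parameters and Lyapunov functions.

Now add $h=|x_1|^2x_1x_2$ and $\dot x_2=-\theta_2x_2+1$, with $\theta_2>0$. For $\varphi=|x_2|$, the integral in \eqref{nopeak} is at most $(\Delta+1)/\theta_2$. By Theorem \ref{th3} this cascade satisfies (S), and hence (B).
\end{example}

\begin{example}[The Osgood condition is sharp]\label{e2}
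Let $\omega:\Rp\to\Rp$ be continuous, increasing and concave, with $\omega(0)=0$ and $\int_0^1ds/\omega(s)<\infty$. For instance, take $\omega(s)=\sqrt s$. Consider the scalar subsystems, without parameters,
\[
\dot x_1=-x_1\max\{\omega(|x_1-1|),\,e^{-t}\}+x_2,\qquad\dot x_2=-x_2 .
\]
By concavity of $\omega$, the function $f_1$ is Lipschitz on compact subsets of $\Rp\times\R$. On each ball it also has a multiple of $\omega$ as modulus of continuity, uniformly in $t$.

The driven subsystem is UGAS. Indeed, $|x_1|$ decreases along its nonzero solutions, and the time needed to go from $\B_\Delta$ to $\B_r$ is at most
\[
\int_{r\le|s|\le\Delta}\frac{ds}{|s|\,\omega(|s-1|)}<\infty .
\]
The cascade is equibounded, because $\frac{d}{dt}|x_1|\le-\omega(1)|x_1|+|x_2(t_0)|$ when $|x_1|\ge2$. Yet $x(t)=(1,e^{-t})$ is a solution, so the cascade is not USPAS. Hence the divergence of $\int_0^1ds/\omega(s)$ is exactly the condition on a concave modulus under which (B) implies USPAS.
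\end{example}

\begin{example}[In (B), $R$ and $\theta_1$ must be chosen before $\delta_2$]\label{e3}
Consider
\[
\dot x_1=-\theta_1x_1+\theta_1^2x_1^2+x_2,\qquad\dot x_2=-\theta_2(x_2-\theta_2),\qquad\theta_1>0,\quad0<\theta_2\le\tfrac18 .
\]
We have $|x_2(t)|\le\theta_2+|x_2(t_0)|e^{-\theta_2(t-t_0)}$. For $\theta_1=1/(2R)$ and $|x_1|\le R$, we have $\frac d{dt}|x_1|\le-|x_1|/(4R)+|x_2|$. So Assumptions \ref{a1}--\ref{a3} hold, and $V=x_1^2$ satisfies \eqref{lyap} and \eqref{add}. Moreover, as long as $|x_1|\le R$, solutions starting in $\B_\Delta$ satisfy
\[
|x(t)|\le R/2+(2+1/\theta_2)\Delta+1 .
\]
For fixed $\Delta$ and $\theta_2$, they therefore stay in $\B_R$ for all large $R$.

Nevertheless $\cD(1,4)=\emptyset$. Suppose that $\theta\in\cD(1,4)$, and take $t_0=0$. The solution from $(0,\theta_2)$ has $\liminf x_1\ge\theta_2/\theta_1$, so $\theta_2\le\theta_1$. The solution from $(0,4)$ has $\dot x_1\ge-\frac14+4e^{-\theta_2t}$, so $x_1(1/\theta_2)>2/\theta_2\ge2/\theta_1$. From then on $\dot x_1\ge2$, which is a contradiction.
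\end{example}

\begin{example}[Two further limits]\label{e4}
Let the driving subsystem be $\dot x_2=-x_2+\theta_2$, with $0<\theta_2\le1$.

First take $\dot x_1=-x_1+x_2/\theta_2$. Then $x_1\to1$, uniformly on bounded sets of initial states for each $\theta_2$. So (B) holds and USPAS fails. The uniformity in $\theta_2$ in Assumption \ref{a3} therefore cannot be dropped.

Next take $\dot x_1=\theta_1(-x_1+x_1^2x_2)-(1-\theta_1)x_1x_2^2$, with $\theta_1\in\{0,1\}$. Assumptions \ref{a1}--\ref{a3} hold, and only $\theta_1=1$ stabilizes the driven subsystem. For this value the solution from $(2,2)$ at $t_0=0$ escapes in finite time, since $e^{-t}/x_1(t)\le e^{-2t}-\frac12$. So (B) fails. But the cascade is USPAS, because $(0,\theta_2)\in\cD(\theta_2,\Delta)$ for all $\Delta>\theta_2$. The coupling itself can thus be stabilizing, and (S) cannot be replaced by plain USPAS in the equivalence (ii).
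\end{example}

\section{Application in robot control}\label{sec:app}

We return to the manipulator with DC motors of \cite{CL}, and add an unknown measurable voltage disturbance $w$ with $|w(t)|\le\bar w$:
\[
D(q)\ddot q+C(q,\dot q)\dot q+g(q)=k_ti,\qquad L\frac{di}{dt}+r_mi+k_b\dot q=v+w(t).
\]
Here $D$, $C$ and the gravity term $g$ are $C^1$, $D(q)$ is positive definite, and the motor constants are positive. Given a set-point $q^*$ and $\tilde q:=q-q^*$, the PID law and the voltage law are
\[
k_ti^*=-k_p\tilde q-k_d\dot q+\nu,\qquad\dot\nu=-k_i\tilde q,\qquad
v=-\kappa(i-i^*)+r_mi^*+k_b\dot q+L\frac{di^*}{dt},
\]
with $\kappa>0$. A semiglobal analysis is natural here: Zhao, Zhu and Guo \cite{ZZG} have constructed a manipulator that no scalar PID gains regulate globally.

Let $x_2:=i-i^*$ and $x_1:=(\tilde q,\dot q,s)$, where $s$ is the shifted integrator state of \cite{CL}, an affine function of $\nu$ and $\tilde q$. The driven subsystem is then the PID loop with ideal torques.

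\begin{prop}
Suppose that $(k_p,k_d,k_i)\in\cD_1(\delta_1,\Delta)$ with function $\beta_1$, and let $\delta\in(\delta_1,\Delta)$. For all sufficiently large $\kappa$, the solutions starting in $\B_\Delta$ satisfy
\[
|x_1(t)|\le\delta+\beta_1(|x_1(t_0)|,t-t_0),\qquad
|x_2(t)|\le\frac{\bar w}{r_m+\kappa}+|x_2(t_0)|\,e^{-(r_m+\kappa)(t-t_0)/L}.
\]
In particular, the disturbed closed loop is USPAS whenever the ideal PID loop is.
\end{prop}

\begin{proof}
The second estimate follows from $L\dot x_2=-(r_m+\kappa)x_2+w$. It gives \eqref{nopeak} with $\varphi=|x_2|$ and $\mu=(\bar w+L\Delta)/(r_m+\kappa)$, which tends to zero as $\kappa\to\infty$. The driven subsystem is time-invariant, so it satisfies the Osgood condition. The interconnection $h=(0,k_tD(q)^{-1}x_2,0)$ satisfies \eqref{growth}. Lemma \ref{l3} below gives the first estimate.
\end{proof}

Thus any PID gains that work with ideal torques may be kept, with the same set of initial errors and the same function $\beta_1$. No Lyapunov function and no separate proof of boundedness are needed.

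\section{Proofs}\label{sec:proofs}

We shall obtain $\KL$ estimates from the following observation.

\begin{lemma}\label{l1}
Consider a family of arcs contained in a ball $\B_M$, $M>0$. Suppose that there are $r>0$ and $T\ge0$ such that, along each arc, $|z(t)|\le\delta$ whenever $|z(t_0)|\le r$ or $t\ge t_0+T$. Then \eqref{KL} holds along the family with a single $\beta\in\KL$.
\end{lemma}

\begin{proof}
Take $\beta(s,\tau):=(M/r)\,s\,e^{T-\tau}$, which is at least $M$ when $s\ge r$ and $\tau\le T$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\begin{lemma}\label{l2}
Let Assumption \ref{a3} hold, let $0\le\delta_1<\delta<R$, and let $\theta_1\in\cM_1(\delta_1,R)$. There is $\delta_2\in(0,\delta)$ with the following property. For all $\Delta>\delta$, $\theta_2\in\cD_2(\delta_2,\Delta)$, $M>0$ and $T\ge0$, the estimate \eqref{KL} holds with a single $\beta$ along all solution arcs of \eqref{casc} that start in $\B_\Delta$ and satisfy \eqref{U} on their domains.
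\end{lemma}

\begin{proof}
Put $\eta:=(\delta-\delta_1)/3$. Let $\ep$ and $\beta_1$ be given by Definition \ref{def:margin} for $\delta'=\delta_1+\eta$. By Assumption \ref{a3} there is $\delta_2\in(0,\eta/2]$ such that, for all $t$ and $\theta_2$,
\begin{equation}\label{small}
|x_1|\le R,\quad|x_2|\le2\delta_2\qquad\Longrightarrow\qquad|h(t,x,\theta)|\le\ep .
\end{equation}
Let $\theta_2\in\cD_2(\delta_2,\Delta)$, with function $\beta_2$, and consider an arc as in the statement.

\emph{Stability.} Choose $r\in(0,\delta)$ with $\beta_1(r,0)\le\eta$ and $\beta_2(r,0)\le\delta_2$. If $|x(t_0)|\le r$, then $|x_2|\le2\delta_2\le\eta$ at all times. By \eqref{small}, $x_1$ is an $\ep$-solution of the driven subsystem as long as it stays in $\B_R$. During that time $|x_1|\le\delta_1+2\eta<R$. So $x_1$ never reaches the boundary of $\B_R$, and $|x|\le\delta_1+3\eta=\delta$ throughout.

\emph{Attractiveness.} Choose $T_2\ge T$ with $\beta_2(\Delta,T_2)\le\delta_2$, and $T_1$ with $\beta_1(R,T_1)\le\eta$. By \eqref{U} and \eqref{small}, from time $t_0+T_2$ on, $x_1$ is an $\ep$-solution contained in $\B_R$. For $t\ge t_0+T_2+T_1$ we thus have $|x_1(t)|\le\delta_1+2\eta$, and again $|x(t)|\le\delta$.

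Lemma \ref{l1} completes the proof.
\end{proof}

\emph{The equivalence \eqref{iff}.} Under Assumption \ref{a2}, Proposition \ref{p1} gives $\cD_1(\delta_1,R)\subset\cM_1(\delta_1,R)$. For both (i) and (iii) we may therefore take $\delta_2$ from Lemma \ref{l2}, which proves the implication from right to left. Conversely, if $\theta\in\cD(\delta,\Delta)$ with function $\beta$, then \eqref{U} holds with $M=\delta+\beta(\Delta,0)$ and any $T$ such that $\beta(\Delta,T)\le R-\delta$. Any smaller $\delta_2$ also works, since the set $\cD_2(\delta_2,\Delta)$ then shrinks.

\emph{The time-invariant case.} Take $t_0=0$. Since $\delta<R$, the recurrence condition follows from $\theta\in\cD(\delta,\Delta)$. We show that it implies $\theta\in\cU(\Delta,R)$.

Let $\beta_1$ be the function for $\theta_1\in\cD_1(\delta_1,R)$, and let $\ep$ be given by Proposition \ref{p1} for the radii $\delta_1<\delta<R$. Put $K:=R+\delta+\beta_1(R,0)$. Decrease $\delta_2$ so that $|h|\le\ep$ when $|x_1|\le K$ and $|x_2|\le2\delta_2$. Given $\theta_2\in\cD_2(\delta_2,\Delta)$, choose $T_2$ such that all solutions starting in $\B_\Delta$ have $|x_2(t)|\le2\delta_2$ for $t\ge T_2$. If $|x_1(s)|<R$ for some $s\ge T_2$, Proposition \ref{p1} gives
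\begin{equation}\label{after}
|x_1(t)|\le\delta+\beta_1(R,t-s)<K
\end{equation}
as long as $x_1$ stays in $\B_K$, and hence for all $t\ge s$.

By hypothesis, each initial state in $\B_\Delta$ has such a time $s$. By continuous dependence, the same $s$ works on a neighborhood of that state in $\B_\Delta$, and the solutions from this neighborhood are uniformly bounded on $[0,s]$. Finitely many of these neighborhoods cover $\B_\Delta$. Together with \eqref{after} and $\delta<R$, this gives \eqref{U}.

\emph{The equivalence of (B) and (S).} The argument is the same for $\cD_1$ and for $\cM_1$. Statement (S) implies (B) with $R=\Delta$, because $\cD(\delta,\Delta)\subset\cU(\Delta,\Delta)$.

Conversely, given $\Delta>\delta>0$, apply (B) with $\delta_1=\delta/2$. This gives $R\ge\Delta$ and $\theta_1\in\cD_1(\delta/2,R)\subset\cD_1(\delta,\Delta)$. Let $\delta_2^\star$ be a radius for which \eqref{iff} holds. For any $\delta_2\in(0,\Delta)$, (B) provides $\theta_2\in\cD_2(\min\{\delta_2,\delta_2^\star\},\Delta)$ with $\theta\in\cU(\Delta,R)$. By \eqref{iff}, $\theta\in\cD(\delta,\Delta)$. This proves (S), and (S) includes the statement that every $\cD(\delta,\Delta)$ is nonempty.\qed

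\subsection{Proof of Theorem \ref{th2}}

\emph{(a) implies (b).} Given $R>\delta>0$, choose $\theta_1\in\cM_1(\delta/2,R)$, then $\delta_2$ as in Lemma \ref{l2}, then $\theta_2\in\cD_2(\delta_2,R)$. The lemma with $\Delta=M=R$ and $T=0$ gives $\theta\in\cC(\delta,R)$.

\emph{(b) implies (c).} The cascade \eqref{test} satisfies Assumptions \ref{a1} and \ref{a3}.

\emph{(c) implies (a).} Suppose that $\cM_1(\delta,R)=\emptyset$ for some $R>\delta>0$. Fix a Lipschitz function $\chi:\R^{n_1}\to[0,1]$ that equals $1$ on $\B_R$ and vanishes outside $\B_{R+1}$. For each $\theta_1$ we construct a measurable function $p$ with $|p|\le1$ such that, for $g(t,x_1,\theta_1):=\chi(x_1)p(t)$, the cascade \eqref{test} has $\theta_1\notin\cC(\delta,R+1)$. This contradicts (c).

If $\theta_1\notin\cC_1(\delta,R)$, take $p=0$ and consider the solutions with $x_2=0$. So assume that $\theta_1\in\cC_1(\delta,R)$. Since $\delta<R$, every solution of the driven subsystem that starts at the origin then stays in $\B_\delta$.

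\emph{Step 1: arcs that violate the estimate.} Since $\theta_1\notin\cM_1(\delta,R)$, there is $\delta'\in(\delta,R)$ for which no $\ep>0$ meets the requirement of Definition \ref{def:margin}. For each integer $k\ge1$, the hypothesis of Lemma \ref{l1} must therefore fail for the $e^{-2k}$-solutions in $\B_R$, with radius $\delta'$, $r=1/k$ and $T=k$. So there is an $e^{-2k}$-solution $z_k:[a_k,b_k]\to\B_R$ with $|z_k(b_k)|>\delta'$, such that $|z_k(a_k)|\le1/k$ or $b_k-a_k\ge k$. If the interval is longer than $k$, keep only its last $k$ units of time. Then
\begin{equation}\label{alt}
b_k-a_k\le k,\qquad\text{and either}\quad|z_k(a_k)|\le1/k\quad\text{or}\quad b_k-a_k=k .
\end{equation}

\emph{Step 2: the arcs can be made disjoint in time.} We claim that $b_k\to\infty$. Otherwise $b_k\le S$ along a subsequence, and for $k>S$ in this subsequence \eqref{alt} gives $|z_k(a_k)|\le1/k$. Let $y_k$ be the solution of the driven subsystem with $y_k(a_k)=0$, and let $\ell$ be a Lipschitz constant of $f_1(\cdot,\cdot,\theta_1)$ on $[0,S]\times\B_R$. Gronwall's inequality gives
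\[
\delta'-\delta<|z_k(b_k)-y_k(b_k)|\le(1/k+Se^{-2k})\,e^{\ell S},
\]
which is false for large $k$. This proves the claim.

Now replace $a_k$ by $\max\{a_k,b_k/2\}$. Then $a_k\to\infty$ and $b_k-a_k\le k$. With $\tau_k:=\min\{k,b_k/2\}\to\infty$, we have for each $k$
\begin{equation}\label{alt2}
|z_k(a_k)|\le1/k\qquad\text{or}\qquad b_k-a_k\ge\tau_k .
\end{equation}
Since $a_k\to\infty$, we can restrict $k$ to an infinite set on which the intervals $[a_k,b_k]$ are pairwise disjoint.

\emph{Step 3: one interconnection produces all the arcs.} Let $d_k$ be the defect of $z_k$, and put $u_k(t):=e^{-k-(t-a_k)}$. On $[a_k,b_k]$ we have $u_k\ge e^{-2k}\ge|d_k|$, after changing $d_k$ on a null set. Define $p:=d_k/u_k$ on these intervals and $p:=0$ elsewhere. Then $|p|\le1$, and each $(z_k,u_k)$ is a solution arc of \eqref{test} contained in $\B_{R+1}$. If $\theta_1$ belonged to $\cC(\delta,R+1)$, with function $\beta$, then \eqref{alt2} would give
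\[
\delta'<\delta+\max\{\beta(2/k,0),\ \beta(R+1,\tau_k)\}
\]
for infinitely many $k$. The right-hand side tends to $\delta$, a contradiction.

\emph{(b) implies (d).} If all solutions starting in $\B_\Delta$ stay in $\B_R$, then $\cC(\delta,R)\subset\cD(\delta,\Delta)$.

\emph{(d) implies (c).} It suffices to show that \eqref{test} is equibounded when the driven subsystem is. Take $\Delta$ so large that $g=0$ for $|x_1|>\Delta$. Let $R\ge\Delta$ bound the solutions of the driven subsystem that start in $\B_\Delta$. Suppose that a solution of \eqref{test} starts in $\B_\Delta$ and has $|x_1(t)|>\Delta$. Let $s<t$ be the last time before $t$ at which $|x_1(s)|=\Delta$. On $[s,t]$ the function $x_1$ solves the driven subsystem, so $|x_1(t)|\le R$. Also $|x_2|\le\Delta$ at all times.\qed

\subsection{Proof of Theorem \ref{th3}}

\begin{lemma}\label{l3}
Let $h$ satisfy \eqref{growth}, let $\theta_1\in\cD_1(\delta_1,\Delta)$ with function $\beta_1$, and let $f_1(\cdot,\cdot,\theta_1)$ satisfy the Osgood condition. For each $\delta'\in(\delta_1,\Delta)$ there is $\mu>0$, independent of $\theta_2$, with the following property. If $|x_1(t_0)|\le\Delta$, and $x_2$ is forward complete and satisfies \eqref{nopeak}, then $x_1$ is forward complete and
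\[
|x_1(t)|\le\delta'+\beta_1(|x_1(t_0)|,t-t_0)\qquad\forall t\ge t_0 .
\]
\end{lemma}

\begin{proof}
Take $\ep$ from Proposition \ref{p1}. Put $K:=\Delta+\delta'+\beta_1(\Delta,0)$ and $\mu:=\ep/(1+G_{\theta_1}(K))$. As long as $x_1$ stays in $\B_K$, its defect $h$ satisfies $\int_I|h|\le\ep$ on intervals of length at most $1$. During that time Proposition \ref{p1} gives the estimate, whose right-hand side is at most $K-\Delta$. So $x_1$ never reaches the boundary of $\B_K$.
\end{proof}

\emph{(a) implies (S), and hence (b).} Given $\Delta>\delta>0$, choose $\theta_1\in\cD_1(\delta/4,\Delta)$ with function $\beta_1$. Let $\mu$ be given by Lemma \ref{l3} for $\delta'=\delta/2$. For any $\delta_2\in(0,\Delta)$, (a) provides $\theta_2\in\cD_2(\min\{\delta_2,\delta/2\},\Delta)$, with some function $\beta_2$, such that \eqref{nopeak} holds. Then $\theta\in\cD(\delta,\Delta)$, with function $\beta_1+\beta_2$.

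\emph{(b) implies (a).} Given $\mu>0$, apply (b) to the scalar equation
\[
\dot x_1=-x_1+\frac4\mu(1+x_1^2)\,\varphi(x_2),
\]
which has no parameter. For $\Delta>\delta_2>0$ we obtain $\theta_2\in\cD(\delta_2,\Delta)$. The solutions with $x_1(t_0)=0$ and $|x_2(t_0)|\le\Delta$ are forward complete, and they show that $\theta_2\in\cD_2(\delta_2,\Delta)$. Along them,
\[
\frac d{dt}\arctan x_1\ge-\frac12+\frac4\mu\,\varphi(x_2).
\]
Integration over $[t,t+1]$ gives $\int_t^{t+1}\varphi(x_2)\le\mu(\pi+\frac12)/4<\mu$.\qed

\subsection{Proof of Proposition \ref{p1}}

Put $\eta:=(\delta'-\delta)/2$ and $K:=\delta'+\beta(\Delta,0)$, and let $\omega$ be as in \eqref{osg}. Choose an integer $T\ge1$ with $\beta(\Delta,T)\le\eta$. Since the integral of $1/\omega$ diverges at zero, there is $\ep>0$ such that
\begin{equation}\label{eps}
2T\ep<\eta,\qquad\int_{2T\ep}^{\eta}\frac{du}{\omega(u)}>2T .
\end{equation}
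Let $z:[t_0,t_1]\to\R^n$ be an arc as in the statement. All time intervals below are understood to be intersected with $[t_0,t_1]$.

Suppose that $|z(s)|\le\Delta$, and let $y$ be the solution of \eqref{sys} with $y(s)=z(s)$. We claim that $m:=|z-y|<\eta$ on $[s,s+2T]$. This is Bihari's argument \cite{Bih}. If the claim fails, let $t^*$ be the first time at which $m=\eta$. On $[s,t^*]$ both $y$ and $z$ lie in $\B_K$, so $\dot m\le\omega(m)+|d|$ almost everywhere. Hence
\[
m(t)\le\psi(t):=2T\ep+\int_s^t\omega(m(\tau))\,d\tau,\qquad\dot\psi\le\omega(\psi).
\]
It follows that $\int_{2T\ep}^{\psi(t^*)}du/\omega(u)\le2T$. By \eqref{eps}, $m(t^*)\le\psi(t^*)<\eta$, a contradiction.

The claim with $s=t_0$ gives the required estimate on $[t_0,t_0+T]$. The claim also shows that $|z(s)|\le\Delta$ implies
\[
|z(t)|\le\delta+\beta(\Delta,T)+\eta\le\delta'<\Delta\qquad\forall t\in[s+T,s+2T].
\]
Applying this successively at $s=t_0,\ t_0+T,\ t_0+2T,\dots$ gives $|z(t)|\le\delta'$ for $t\ge t_0+T$. Finally, every $\ep$-solution contained in $\B_\Delta$ is an arc as in the statement. Since $\delta'$ was arbitrary, $\theta\in\cM(\delta,\Delta)$.\qed

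\subsection{Proof of Proposition \ref{p2}}

Put $\ep:=\alpha(a)/(2c)$ and let $z$ be an $\ep$-solution contained in $\B_R$. By \eqref{lyap}, $\frac d{dt}V(t,z(t))\le-\alpha(a)/2$ for almost every $t$ with $|z(t)|\ge a$.

Suppose that $z$ visits $\B_a$ during $[t_0,t]$ and that $|z(t)|>a$. Let $s$ be the last time before $t$ with $|z(s)|=a$. Then
\[
\underline\alpha(|z(t)|-a)\le V(t,z(t))\le V(s,z(s))\le\overline\alpha(a).
\]
So $|z|\le\delta$ from the first visit to $\B_a$ onward. Such a visit has occurred by time $t$ if $|z(t_0)|\le a$. It has also occurred if $t-t_0>2\overline\alpha(R)/\alpha(a)$, since $V$ would otherwise become negative. Lemma \ref{l1} now gives $\theta\in\cM(\delta,R)$. As $\delta<R$, a solution starting in $\B_a$ never reaches the boundary of $\B_R$, and so it stays in $\B_\delta$.\qed

\section{Conclusion}\label{sec:concl}

When the subsystems of a cascade are tuned in succession, USPAS is equivalent to boundedness of the solutions, without Lyapunov functions and without uniformity of the transients in the parameters. What the driven subsystem must provide is a stability margin. This margin is automatic under an Osgood condition, and may be absent under any weaker modulus of continuity. The boundedness hypothesis can be omitted, for all interconnections of the form \eqref{growth}, exactly when the driving subsystem can be tuned to make the integrals \eqref{nopeak} arbitrarily small.

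\end{document}
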